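\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slice}{\mathcal{U}_\kappa}
\newcommand{\Trans}{\mathrm{Trans}(n)}
\newcommand{\Avg}{\mathrm{A}}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\bu}{{\bm{u}}}
\newcommand{\bi}{{\bm{i}}}
\newcommand{\bj}{{\bm{j}}}
\newcommand{\br}{{\bm{r}}}
\newcommand{\bs}{{\bm{s}}}
\newcommand{\bW}{{\bm{W}}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\bsigma}{{\bm{\sigma}}}

\title{A short proof of the log-Sobolev inequality for the multislice}
\author{Claude}
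\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\slice$ be the \emph{multislice} of length-$n$ strings in which each color $a \in [\ell]$ occurs $\kappa_a$ times, and let $\varrho_\kappa$ be the log-Sobolev constant of the random transposition chain on~$\slice$. Filmus, O'Donnell and Wu proved that
\[
    \varrho_\kappa^{-1} \leq n \cdot \sum_{a=1}^\ell \tfrac12 \log_2(4n/\kappa_a).
\]
We give a short, self-contained proof. It has no induction, and it uses neither the two-color case nor any other log-Sobolev inequality. It shows that only the two largest terms of the sum are needed, so it also recovers Salez's sharp bound up to a constant factor.
\end{abstract}

\section{Introduction}

Turn over the cards of a shuffled deck one by one, looking only at their colors. How much can one card tell us? If a $p$ fraction of the face-down cards are red, then seeing red multiplies the conditional probability of any event by at most~$1/p$, no matter how scarce the other colors are. In this paper we use this remark to give a direct proof of the log-Sobolev inequality for the \emph{multislice}.

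Fix $\ell \geq 2$ \emph{colors} and a \emph{histogram} $\kappa = (\kappa_1, \dots, \kappa_\ell)$ of positive integers with sum~$n$. The possible arrangements of the deck form the multislice
\[
    \slice = \bigl\{u \in [\ell]^n : \text{each color $a$ occurs exactly $\kappa_a$ times in $u$}\bigr\}.
\]
We write $\pi$ for the uniform distribution on $\slice$, and $\kmin = \min_a \kappa_a$. Random variables are set in boldface, and $\sim$ followed by a set indicates a uniform draw from that set.

\paragraph{The chain and its log-Sobolev constant.}
For a permutation $\sigma$ of $[n]$, let $u^\sigma = (u_{\sigma(1)}, \dots, u_{\sigma(n)})$. The \emph{random transposition chain} moves from $u$ to $u^\btau$, where $\btau$ is uniform on the set $\Trans$ of all $\binom n2$ transpositions. Its \emph{log-Sobolev constant} $\varrho_\kappa$ is the largest number such that
\begin{equation} \label{eqn:lsi}
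    \varrho_\kappa \cdot \Ent[f^2] \leq \E_{\substack{\bu \sim \pi \\ \btau \sim \Trans}} \Bigl[\bigl(f(\bu) - f(\bu^\btau)\bigr)^2\Bigr] \quad \text{for all } f \colon \slice \to \R,
\end{equation}
where $\Ent[g] = \E_\pi[g \ln g] - \E_\pi[g] \ln \E_\pi[g]$. One gets the same constant by restricting, as in~\cite{FOW18}, to $f = \sqrt{\phi}$ for a probability density~$\phi$; then $\Ent[f^2] = \mathrm{KL}(\phi\pi \,\|\, \pi)$. Our goal is the following theorem.

\begin{theorem}[Filmus, O'Donnell and Wu~\cite{FOW18}] \label{thm:main}
    For every histogram $\kappa$,
    \[
        \varrho_\kappa^{-1} \leq n \cdot \sum_{a=1}^\ell \tfrac12 \log_2(4n/\kappa_a).
    \]
\end{theorem}

It turns out to be easier to prove a stronger statement, in which a transposition is charged only for the two colors that it moves.

\begin{theorem} \label{thm:weighted}
    Give color $a$ the weight $w(a) = 2 + \ln(n/\kappa_a)$. Then for every $f \colon \slice \to \R$,
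    \[
        \Ent[f^2] \leq \frac{n-1}{2} \E_{\substack{\bu \sim \pi \\ (\bi\;\bj) \sim \Trans}} \Bigl[\bigl(w(\bu_\bi) + w(\bu_\bj)\bigr) \cdot \bigl(f(\bu) - f(\bu^{(\bi\;\bj)})\bigr)^2\Bigr].
    \]
\end{theorem}

Swapping two equal colors contributes nothing to the right-hand side, so Theorem~\ref{thm:weighted} gives
\begin{equation} \label{eqn:two-terms}
    \varrho_\kappa^{-1} \leq \frac{n-1}{2} \cdot \max_{a \neq b}\, \{w(a) + w(b)\}.
\end{equation}
Since $0 \leq w(a) \leq \log_2(4n/\kappa_a)$ for every~$a$, Theorem~\ref{thm:main} follows.

\paragraph{On the sharpness of the bound.}
By~\eqref{eqn:two-terms} we have $\varrho_\kappa^{-1} \leq (n-1)(2 + \ln(n/\kmin))$, whatever the number of colors. This is the right order of magnitude, as was conjectured in~\cite{FOW18} and proved by Salez~\cite{Sal21}. In the present normalization, Salez's theorem reads
\[
    \tfrac14 (n-1) \ln(n/\kmin) \leq \varrho_\kappa^{-1} \leq (n-1) \log_2(n/\kmin).
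\]
Our upper bound is always at most $2 + \ln 2$ times his, and it is the smaller of the two once $n/\kmin \geq 92$. Note that his bound does not contain Theorem~\ref{thm:main} with its stated constant: for $\kappa = (1, n-1)$ it is asymptotically twice as large.

\subsection{Context and prior work}

\paragraph{The Boolean slice.}
Lee and Yau~\cite{LY98} determined the order of $\varrho_\kappa$ for $\ell = 2$, and also treated $\ell = n$, using the martingale method of Lu and Yau~\cite{LY93}. They condition on one coordinate and split the entropy by the chain rule. The conditional part is handled by induction on~$n$. The marginal part is handled by a one-coordinate log-Sobolev inequality, followed by a coupling that uses a single transposition. A general local-to-global theorem of this type appears in~\cite{CFJ25}.

\paragraph{The multislice.}
Filmus, O'Donnell and Wu~\cite{FOW18} carry out this induction for general~$\ell$, starting from the exact one-coordinate constant of Diaconis and Saloff-Coste~\cite{DS96}. At each level they have to maximize over the pair of colors being swapped. They solve the resulting recursion by introducing adaptive strategies for choosing these pairs, splitting the cost by color, reducing to greedy strategies, and estimating an inverse hypergeometric moment. Salez~\cite{Sal21} conditions on a whole color class and inducts on~$\ell$. His induction is short, but it takes the Lee--Yau theorem as an input, and so a complete proof along that route has two inductions on top of the biased two-point inequality.

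\paragraph{The present proof.}
We take three ideas from~\cite{LY98,FOW18}: the chain rule, the coupling by one transposition (with the $L^2$ triangle inequality), and averaging over coordinates. What we change is the way a step of the chain rule is paid for. We bound it \emph{pointwise}, at a price that depends only on the color just revealed, and this needs nothing more than Taylor's theorem. Each edge of the transposition graph then receives an explicit coefficient, which is easy to average over the order of the coordinates. No worst case over colors is taken before~\eqref{eqn:two-terms}, so there is no recursion to solve. The argument is the same for two colors as for~$n$.

\section{Preliminaries}

\subsection{Averaging operators}

For $1 \leq j \leq n$, let $S_j$ be the group of permutations of $[n]$ that fix $j+1, \dots, n$. For $g \colon \slice \to \R$ define
\[
    \Avg_j g(u) = \E_{\bsigma \sim S_j}[g(u^\bsigma)].
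\]
This is the conditional expectation of $g$ under~$\pi$, given the coordinates $u_{j+1}, \dots, u_n$. In particular $\Avg_1 g = g$, $\Avg_n g = \E_\pi[g]$, $\Avg_j \Avg_{j-1} = \Avg_j$, and
\begin{equation} \label{eqn:tower}
    \E_\pi[h \cdot \Avg_j g] = \E_\pi[h \cdot g] \quad \text{whenever $h$ is invariant under $S_j$.}
\end{equation}

\subsection{Two elementary lemmas}

The first lemma is the pointwise form of a classical comparison between KL divergence and Hellinger distance under a bounded likelihood ratio; see, e.g.,~\cite{BM98,SV16}. (A similar Taylor expansion is used in~\cite{vM26}.)

\begin{lemma} \label{lem:taylor}
    Let $x, y > 0$ and $K \geq 1$ satisfy $x^2 \leq K y^2$. Then
    \[
        x^2 \ln(x^2/y^2) - x^2 + y^2 \leq (2 + \ln K)(x-y)^2.
    \]
\end{lemma}
\begin{proof}
    As a function of~$x$, the left-hand side vanishes at $x = y$, and so does its derivative $2x \ln(x^2/y^2)$. Its second derivative $4 + 2\ln(x^2/y^2)$ is at most $2(2 + \ln K)$ on the interval $(0, \sqrt{K}y]$, which contains both $x$ and~$y$. Now apply Taylor's theorem.
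\end{proof}

The second lemma takes the place of the hypergeometric estimate in~\cite{FOW18}. Given a linear order $\prec$ on $[n]$ and $j \in T \subseteq [n]$, write $\rank_T(j) = |\{k \in T : k \preceq j\}|$.

\begin{lemma} \label{lem:gaps}
    Let $j \in T \subseteq [n]$ and $i \in [n] \setminus T$. For a uniformly random linear order $\prec$ on $[n]$,
    \[
        \E\left[\frac{1[i \prec j]}{\rank_T(j)}\right] = \frac{1}{|T|+1}.
    \]
\end{lemma}
\begin{proof}
    Condition on the relative order of~$T$. There are $|T|+1$ equally likely places to insert~$i$, and exactly $\rank_T(j)$ of them come before~$j$.
\end{proof}

\section{Bounding the entropy}

Fix $f \colon \slice \to \R$. For a string $u$ and coordinates $i,j$, put
\[
    \Delta_{ij}(u) = \bigl(f(u) - f(u^{(i\;j)})\bigr)^2, \qquad r_j(u) = |\{k \leq j : u_k = u_j\}|.
\]
If the cards are turned over from right to left, then $r_j(u)/j$ is the chance that card~$j$ had of showing the color~$u_j$. Our intermediate goal is a version of Theorem~\ref{thm:weighted} that is tied to this order.

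\begin{lemma} \label{lem:ordered}
    We have
    \[
        \Ent[f^2] \leq \sum_{1 \leq i < j \leq n} \E_\pi\left[\frac{2 + \ln(j/r_j)}{j} \cdot \Delta_{ij}\right].
    \]
\end{lemma}

The coefficients here can be much larger than those we want, for instance when $j$ is small. However, the left-hand side does not depend on the order of the coordinates, and in Section~\ref{sec:average} we will see that the coefficients have the right size on average.

\subsection{Proving Lemma~\ref{lem:ordered}}

We may assume $f > 0$: replacing $f$ by $|f| + \epsilon$ does not increase any $\Delta_{ij}(u)$, and we can then let $\epsilon \to 0$. Define
\[
    f_j = \sqrt{\Avg_j(f^2)},
\]
so that $f_1 = f$ and $f_n^2 = \E_\pi[f^2]$. Telescoping the logarithm in $\Ent[f^2] = \E_\pi[f^2 \ln(f_1^2/f_n^2)]$ gives
\begin{equation} \label{eqn:telescope}
    \Ent[f^2] = \sum_{j=2}^n \E_\pi\left[f^2 \ln \frac{f_{j-1}^2}{f_j^2}\right]
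    = \sum_{j=2}^n \E_\pi\left[f_{j-1}^2 \ln \frac{f_{j-1}^2}{f_j^2} - f_{j-1}^2 + f_j^2\right],
\end{equation}
where the second equality uses~\eqref{eqn:tower} for $S_{j-1}$, together with $\E_\pi[f_{j-1}^2] = \E_\pi[f_j^2]$. In order to apply Lemma~\ref{lem:taylor}, we bound the ratio and the difference of $f_{j-1}$ and $f_j$ at an arbitrary string~$u$.

\paragraph{The ratio.}
Let $\bsigma \sim S_j$. With probability $r_j(u)/j$ we have $u_{\bsigma(j)} = u_j$. In that case $u^\bsigma$ agrees with $u$ on coordinates $j, \dots, n$, and so $f_{j-1}(u^\bsigma) = f_{j-1}(u)$. Hence
\begin{equation} \label{eqn:ratio}
    f_j(u)^2 = \E_{\bsigma \sim S_j}\bigl[f_{j-1}(u^\bsigma)^2\bigr] \geq \frac{r_j(u)}{j} \cdot f_{j-1}(u)^2.
\end{equation}

\paragraph{The difference.}
Now let $\bsigma \sim S_{j-1}$ and $\bi \sim [j]$ be independent, and read $(j\;j)$ as the identity. Then $\bsigma \circ (\bi\;j)$ is uniform on~$S_j$, because each element of $S_j$ has exactly one factorization of this form. Thus the random variables $f(u^\bsigma)$ and $f\bigl((u^\bsigma)^{(\bi\;j)}\bigr)$ have $L^2$ norms $f_{j-1}(u)$ and $f_j(u)$, respectively. By the triangle inequality,
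\begin{equation} \label{eqn:difference}
    \bigl(f_{j-1}(u) - f_j(u)\bigr)^2 \leq \E_{\bsigma, \bi}\bigl[\Delta_{\bi j}(u^\bsigma)\bigr] = \frac1j \sum_{i<j} \Avg_{j-1}\Delta_{ij}(u).
\end{equation}

\paragraph{Completing the proof.}
By~\eqref{eqn:ratio}, Lemma~\ref{lem:taylor} applies with $x = f_{j-1}(u)$, $y = f_j(u)$ and $K = j/r_j(u) \geq 1$. Using it in~\eqref{eqn:telescope}, and then using~\eqref{eqn:difference}, we obtain
\[
    \Ent[f^2] \leq \sum_{1 \leq i < j \leq n} \E_\pi\left[\frac{2 + \ln(j/r_j)}{j} \cdot \Avg_{j-1}\Delta_{ij}\right].
\]
The function $r_j$ is invariant under $S_{j-1}$, so~\eqref{eqn:tower} lets us erase $\Avg_{j-1}$. \qed

\subsection{Deducing Theorem~\ref{thm:weighted} from Lemma~\ref{lem:ordered}} \label{sec:average}

Relabeling the coordinates preserves~$\pi$, so Lemma~\ref{lem:ordered} holds with any linear order $\prec$ on $[n]$ in place of the usual one. Choose $\prec$ uniformly at random. For every outcome we have
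\begin{equation} \label{eqn:any-order}
    \Ent[f^2] \leq \sum_{u \in \slice} \pi(u) \sum_{i \neq j} \bW_{ij}(u)\, \Delta_{ij}(u), \qquad \bW_{ij}(u) = 1[i \prec j] \cdot \frac{2 + \ln(\bs/\br)}{\bs}.
\end{equation}
Here the inner sum is over ordered pairs, $\bs = \rank_{[n]}(j)$, and $\br = \rank_C(j)$, where $C = \{k : u_k = u_j\}$ is the color class of~$j$.

Fix $u$, $i$ and $j$. We may assume $i \notin C$, since otherwise $\Delta_{ij}(u) = 0$. Let $p = |C|/n$. The inequality $\ln t \leq t - 1$, at $t = p\bs/\br$, gives
\[
    \bW_{ij}(u) \leq \bigl(1 + \ln(1/p)\bigr) \cdot \frac{1[i \prec j]}{\bs} + p \cdot \frac{1[i \prec j]}{\br}.
\]
Apply Lemma~\ref{lem:gaps} to the first term with $T = [n] \setminus \{i\}$, noting that $\bs \geq \rank_T(j)$, and to the second term with $T = C$. The result is
\[
    \E[\bW_{ij}(u)] \leq \frac{1 + \ln(1/p)}{n} + \frac{p}{|C|+1} \leq \frac{2 + \ln(1/p)}{n} = \frac{w(u_j)}{n}.
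\]
Finally, take the expectation of~\eqref{eqn:any-order} and combine the terms $(i,j)$ and $(j,i)$:
\[
    \Ent[f^2] \leq \frac1n \sum_{1 \leq i < j \leq n} \E_{\bu \sim \pi}\Bigl[\bigl(w(\bu_i) + w(\bu_j)\bigr) \cdot \Delta_{ij}(\bu)\Bigr].
\]
As $\frac1n \binom n2 = \frac{n-1}{2}$, this proves Theorem~\ref{thm:weighted}, and with it Theorem~\ref{thm:main}. \qed

\section{An application}

For the KKL, Kruskal--Katona, Friedgut and Nisan--Szegedy theorems that follow from Theorem~\ref{thm:main}, we refer to~\cite{FOW18}. Here we record a form of small-set expansion that makes use of the weights.

Let $B \subseteq \slice$ be nonempty, with volume $\vol(B) = |B|/|\slice|$, and take one step of the chain from $\bu \sim B$. Let $\Phi[B]$ be the probability that the step leaves~$B$, and let $\Phi_a[B]$ be the probability that it leaves~$B$ and moves a card of color~$a$. A step that leaves $B$ moves two different colors, so $\sum_a \Phi_a[B] = 2\Phi[B]$.

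\begin{corollary} \label{cor:sse}
    For every nonempty $B \subseteq \slice$,
    \[
        \sum_{a=1}^\ell w(a) \cdot \Phi_a[B] \geq \frac{\ln(1/\vol(B))}{n-1}.
    \]
\end{corollary}
\begin{proof}
    Take $f = 1_B$ in Theorem~\ref{thm:weighted}. The left-hand side is $\vol(B) \ln(1/\vol(B))$. Steps into $B$ and steps out of $B$ contribute equally to the right-hand side, which is therefore $(n-1) \vol(B) \sum_a w(a) \Phi_a[B]$.
\end{proof}

For example, add one joker to a balanced two-color deck, so that $\kappa = (1, m, m)$, and let $n = 2m+1$ be large. The joker lowers $\varrho_\kappa$ from $\Theta(1/n)$ to $\Theta(1/(n \log n))$. But it is seldom moved: $\Phi_1[B] \leq 2/n$. Since $w(1) = 2 + \ln n$ and the other two weights are bounded, Corollary~\ref{cor:sse} still gives $\Phi[B] \geq \Omega(1/n) \cdot \ln(1/\vol(B))$ whenever $\vol(B) \leq n^{-3}$. This is a factor of order $\log n$ better than what~\eqref{eqn:lsi} gives.

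\end{document}
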